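# The order of growth of Betti numbers of tropical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest top Betti number of a tropical projective variety of dimension $m$, codimension $k$ and degree $d$, up to a factor depending only on $m$. It is $k^m\binom{d-1}{m+1}$. The other Betti numbers in positive dimensions also grow like $k^m$. The maximal genus of a tropical curve of degree $d$ in $\mathbb R^n$ is $(n-1)\binom{d-1}{2}(1+O(1/d))$, uniformly in $n$.

## 1. Introduction

A tropical variety in $\mathbb R^n$ is a finite, pure-dimensional, balanced rational polyhedral complex with positive integer weights. A tropical variety in $\mathbb{TP}^n$ is a finite union of closures of such varieties, of equal dimension, lying in the strata
$$\mathbb R_I=\{x: x_i=-\infty\iff i\in I\}.$$
Realisability is not assumed. Homology has coefficients in an arbitrary fixed field.

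For $m,k,d\ge1$, let $B_j(m,k,d)$ be the supremum of $b_j(X)$ over all tropical varieties $X\subset\mathbb{TP}^{m+k}$ of dimension $m$ and degree $d$. Bertrand, Brugallé and López de Medrano [BBL] posed the problem of estimating these numbers.

### Previous results

For hypersurfaces, $B_m(m,1,d)=\binom{d-1}{m+1}$, and $B_j(m,1,d)=0$ for $0<j<m$. The main theorem of [BBL] states that every $B_j(m,k,d)$ is finite and that
$$B_m(m,k,d)\ge k\binom{d-1}{m+1}.\tag{1}$$
No explicit general upper bound is stated there. T. Y. Yu [Y] proved that a curve of degree $d$ in $\mathbb R^n$ has at most $2(n-1)^2d^2$ vertices.

To my knowledge these are the best general results so far. The bounds of Joswig–Schröter [JS] and Grigoriev–Vorobjov [GV] depend on a system of defining tropical polynomials, rather than on the degree of the variety.

### New results

**Theorem A.** For all $m,k,d\ge 1$,
$$\frac1{m+1}\binom{m+k}{m}\binom{d-1}{m+1}\ \le\ B_m(m,k,d)\ \le\ (m+2)^{3m+2}\,k^m\binom{d-1}{m+1}.$$
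The examples giving the lower bound are hypersurfaces in the standard tropical linear space of dimension $m+1$.

The coefficient on the left is at least $k^m/(m+1)!$. So the correct order of the factor $k$ in (1) is $k^m$, uniformly in $k$ and $d$. For $m,k\ge2$ the new coefficient is strictly larger than $k$, except that the two agree when $m=k=2$.

**Theorem B.** For all $m,k,d\ge1$ and $0\le j\le m$,
$$B_j(m,k,d)\le (m+2)^{2j}\,d\,(kd+1)^m .$$
Moreover, there are constants $c_m,D_m>0$ such that
$$B_j(m,k,d)\ge c_m\,k^m d^{\,j+1}\qquad\text{for }1\le j\le m\text{ and }k,d\ge D_m .$$

Thus, for fixed $m$ and $d\ge D_m$, each of $B_1,\dots,B_m$ has order exactly $k^m$.

**Theorem C.** A tropical curve of degree $d$ in $\mathbb R^n$, $n\ge 2$, has at most $(n-1)d^2$ vertices of valence at least three. Moreover,
$$k\binom{d-1}{2}\ \le\ B_1(1,k,d)\ \le\ k\binom{d-1}{2}+(k-1)(d-1).$$

The left inequality is (1). The right one shows that the curves of [BBL] are asymptotically optimal.

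The exact value of $B_1(1,k,d)$ is not determined here, nor is the exponent of $d$ in $B_j$ for $0<j<m$.

For the lower bounds we insert many hypersurfaces into a multiple of the Bergman fan of a sparse paving matroid. This develops the gluing along edges of weight $d$ used in [BBL]. For the upper bounds we intersect $X$ repeatedly with its tropical Chow hypersurface, introduced by Fink [F]. Counting vertices by a stable intersection is in the spirit of Speyer's work on linear spaces [S]. The key point is that each facet of the Chow hypersurface has an equation with at most $m+2$ terms, whatever the codimension.

## 2. Notation and standard facts

Put $n=m+k$, $E=\{0,\dots,n\}$ and $[n]=\{1,\dots,n\}$. Identify $\mathbb R^E/\mathbb R(1,\dots,1)$ with $\mathbb R^n$ by setting $x_0=0$, so that $e_0=-e_1-\dots-e_n$.

For $J\subsetneq E$ let $O_J=\operatorname{cone}(-e_i:i\in J)$. The standard linear space $L_r$ is the union of the $O_J$ with $|J|=r$, all with weight one. Let $h=\max(0,x_1,\dots,x_n)$, and let $\Delta$ be its Newton polytope. Then $h\cdot L_r=L_{r-1}$, and an $m$-dimensional cycle $X$ has degree
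$$\deg X=\deg(X\cdot L_k)=\deg(h^m\cdot X).$$
In $\mathbb{TP}^n$, degrees are computed in each stratum and added. We write $V_\sigma$ for the linear space parallel to a polyhedron $\sigma$.

We use the following facts from tropical intersection theory [AR, AHR, JY, MS].

**(F1)** Let $f$ be continuous, and affine with integer slopes on each cell of a cycle $Z$ with weights $w$. The cycle $f\cdot Z$ gives a codimension-one cell $\tau$ the weight
$$\sum_{\rho\supset\tau}w(\rho)\,\partial_{\rho/\tau}(f-\ell).$$
Here $\ell$ is any affine function equal to $f$ on $\tau$, and $\partial_{\rho/\tau}$ is the slope along the primitive lattice normal pointing from $\tau$ into the facet $\rho$. These operations commute and satisfy the projection formula.

**(F2)** Stable intersection is bilinear and local, and preserves effectivity. Let $A\boxminus B$ be the push-forward of $A\times B$ under $(x,y)\mapsto x-y$. If $A$ and $B$ have complementary dimensions, then $A\boxminus B$ is $\mathbb R^n$ with weight $\deg(A\cdot B)$.

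**(F3)** An effective codimension-one cycle of degree $\delta$ in $\mathbb R^n$ is the weighted corner locus of a tropical polynomial $F$ with Newton polytope in $\delta\Delta$. Its stable intersection with $Z$ is $F\cdot Z$.

**(F4)** Every cycle is boundedly rationally equivalent to its recession fan. This equivalence respects products, push-forwards, stable intersections and degrees.

**(F5)** If $Z$ is effective of dimension $m$ and the Newton polytope of $F$ lies in that of $F'$, then $\deg(F^m\cdot Z)\le\deg(F'^m\cdot Z)$.

To see (F5), replace one factor at a time. For a curve $C$, the number $\deg(F\cdot C)$ is the sum of the support function of the Newton polytope over the weighted directions of the ends of $C$.

Finally, $x\mapsto(e^{x_i}/\sum_l e^{x_l})_{i\in E}$ identifies $\mathbb{TP}^n$ with a simplex. Tropical varieties become compact semialgebraic sets. They are therefore triangulable and are neighbourhood retracts.

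## 3. Lower bounds

Following Graham and Sloane [GS], sort the $(m+1)$-subsets of $E$ by the sum of their elements modulo $n+1$, and let $\mathcal S$ be a largest class. Then
$$|\mathcal S|\ge\frac1{n+1}\binom{n+1}{m+1}=\frac1{m+1}\binom nm,\tag{2}$$
and every $m$-subset of $E$ lies in at most one member of $\mathcal S$.

For $S\in\mathcal S$, set the homogeneous coordinates outside $S$ equal to zero. This identifies $O_S$ with the negative orthant of $\mathbb R^{m+1}$. On $\mathbb R^{m+1}$ put $\mu(x)=\max_i x_i$ and $\mathbf 1=(1,\dots,1)$. Then $O_S=\{\mu\le0\}$ and $\partial O_S=\{\mu=0\}$.

**Lemma 1.** Let $G$ be a tropical polynomial on $\mathbb R^{m+1}$ with nonnegative exponents and degree at most $d-1$. Let $U\subset\mathbb R^{m+1}$ be bounded and open. Put
$$P(x)=\max\bigl(d\mu(x),\ G(x+R\mathbf 1)-(d-\tfrac12)R\bigr).$$
For all sufficiently large $R$:

1. the first term is strictly larger on $\{-1\le\mu\le0\}$;
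2. the second term is strictly larger on $U-R\mathbf 1$, and this set lies in $\{\mu<-1\}$;
3. there is a tropical variety $X\subset L_{m+1}$ of dimension $m$ and degree $d$ which agrees with the corner locus of $P$ in the relative interior of every $O_S$, $S\in\mathcal S$.

*Proof.* On $\{\mu\le0\}$ the second term is at most $-R/2+O(1)$, which gives statement 1. On $U-R\mathbf 1$ the two terms are $-dR+O(1)$ and $-(d-\frac12)R+O(1)$, which gives statement 2.

Define $f$ on $L_{m+1}$ to be $P$ on each $O_S$ with $S\in\mathcal S$, and zero on the other maximal cones. By statement 1, $f$ is continuous and vanishes on $L_m$. Set
$$X=dL_m+f\cdot L_{m+1}.$$
In the relative interior of a maximal cone of $L_{m+1}$, this cycle is either zero or the corner locus of $P$.

Now let $|J|=m$. If $J\cup\{i\}\in\mathcal S$, then $f=d\,x_i$ on $O_{J\cup\{i\}}$ near the relative interior of $O_J$. This function has slope $-d$ along $-e_i$. By (F1), the weight of $X$ on $O_J$ is
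$$d-d\cdot\#\{S\in\mathcal S:S\supset J\}\in\{0,d\}.$$
Hence $X$ is effective.

Finally, $h^m\cdot f\cdot L_{m+1}=f\cdot L_1=0$, because $f$ vanishes on $L_1\subset L_m$. So $\deg X=d$. ∎

### The lower bound in Theorem A

Take
$$G(x)=\max_\alpha\bigl(\langle\alpha,x\rangle-\|\alpha\|^2\bigr),$$
where $\alpha\in\mathbb Z_{\ge0}^{m+1}$ and $\sum\alpha_i\le d-1$. At $x=2\alpha$ only the monomial $\alpha$ attains the maximum. Apply Lemma 1 with $U$ containing all these points. Each $\alpha$ then has a full-dimensional convex region in which it attains the maximum in $P$.

Exactly $\binom{d-1}{m+1}$ of the $\alpha$ have all entries positive. They are interior points of the Newton polytope of $P$, which is $d$ times the standard simplex. Their regions are therefore bounded. By statements 1 and 2 and convexity, these regions lie in $\{\mu<0\}$.

The boundaries of these regions, over all $S\in\mathcal S$, are $|\mathcal S|\binom{d-1}{m+1}$ linearly independent $m$-cycles in $X$. The closure $\overline X\subset\mathbb{TP}^n$ has dimension $m$, so they are independent in $H_m(\overline X)$. Now apply (2). ∎

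### The lower bound in Theorem B

Let $\nu=\lfloor n/m\rfloor$, and take $k$ large enough that $\nu>m$. Let $a\ge1$ be an integer and put $\delta=j(a+1)+1$.

Apply Lemma 1 twice in $\mathbb R^\nu$, with dimension $j$ and degree $\delta$. Use the same $\mathcal S$, the same $R$, the set $U=(-\frac12,a+\frac12)^{j+1}$, and the polynomials
$$G_1=\sum_{s=0}^a\max(x_1,s),\qquad G_2=\sum_{l=2}^{j+1}\sum_{s=0}^a\max(x_l,s).$$
We obtain varieties $Z_1$ and $Z_2$. In each of the $|\mathcal S|$ copies of $U$, the variety $Z_1$ consists of the hyperplanes $x_1\in\mathbb Z$, and $Z_2$ consists of the hyperplanes $x_l\in\mathbb Z$ for $l\ge2$.

The same construction with $j=1$ and $a=0$ gives conics $C_1,C_2\subset\mathbb R^\nu$ with at least $\nu/2$ isolated intersection points. Put
$$X_i=Z_i\times C_i^{\,m-j}\times\{0\}\subset\mathbb R^n\qquad(i=1,2).$$
Comparing $h$ with the sum of the functions $h$ of the factors, (F5) gives $\deg X_i\le 2^m m!\,\delta$.

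For large $d$, choose the largest $a$ with $2^{m+1}m!\,\delta\le d$. If necessary, add to $X_1$ a weighted translate of a coordinate $m$-plane so that $\deg(X_1+X_2)=d$. Place this plane far from the compact sets considered below.

Let $c$ be one of the $|\mathcal S|a^{j+1}$ unit lattice cubes in the copies of $U$. Let $q$ be an isolated point of $(C_1\cap C_2)^{m-j}\times\{0\}$. Write $\partial c=\partial'c+\partial''c$, where $\partial'c$ consists of the two faces on which $x_1$ is constant. Then $\partial'c\times q$ lies in $X_1$ and $\partial''c\times q$ lies in $X_2$. So the Mayer–Vietoris map
$$H_j(\overline X_1\cup\overline X_2)\longrightarrow H_{j-1}(\overline X_1\cap\overline X_2)$$
sends $\partial c\times q$ to $\partial''\partial'c\times q$.

These image chains are linearly independent. Indeed, up to sign, $\partial''\partial'$ is the tensor product of the boundary maps on finite top-dimensional cubical chains of $\mathbb R$ and $\mathbb R^j$, and both are injective. The image chains lie in an open subset of $\overline X_1\cap\overline X_2$ of dimension $j-1$, so no nontrivial combination of them is a boundary. Therefore
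$$b_j(\overline X_1\cup\overline X_2)\ \ge\ \frac1{j+1}\binom\nu j\,a^{j+1}\Bigl(\frac\nu2\Bigr)^{m-j}\ \ge\ c_mk^md^{\,j+1}$$
once $k$ and $d$ are large in terms of $m$. ∎

## 4. Removing the boundary

**Lemma 2.** For every tropical variety $X\subset\mathbb{TP}^n$ there is a tropical variety $X'\subset\mathbb R^n$ of the same dimension and degree with $b_j(X)\le b_j(X')$ for all $j$.

*Proof.* Fix distinct $a,b\in E$ and a large generic $R>0$. Let $T:\mathbb{TP}^n\to\mathbb{TP}^n$ replace $x_a$ by $\max(x_a,x_b-R)$. In the simplex model, $T$ is continuous and moves points by at most $2e^{-R}$ in the $\ell^1$-norm. We first construct a variety $X^T$, of the same dimension and degree as $X$, with
$$T(X)\subset X^T\subset T^{-1}(T(X)).\tag{3}$$

It suffices to treat each piece $Z\subset\mathbb R_I$ of $X$ and take closures. If $b\in I$, take $Z^T=Z$. If $a\in I$ and $b\notin I$, take $Z^T=T(Z)$. This is an integral affine copy of $Z$. It has the same degree because $T$ preserves $\max_i x_i$.

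Suppose $a,b\notin I$, and normalise $x_b=0$. As $R$ is generic, the hyperplane $\Sigma=\{x_a=-R\}$ contains no cell of $Z$. Let $\widetilde Z$ be the tropical modification of $Z$ along $y=\max(x_a,-R)$. It is the graph of this function together with the downward half-lines over $Z\cap\Sigma$.

Let $Z^T$ be the push-forward of $\widetilde Z$ under the map that replaces $x_a$ by $y$. On $\widetilde Z$, either $y=x_a$ or both are at most $-R$. This gives the second inclusion in (3). It also shows that the two projections pull $\max_i x_i$ back to the same function, so $\deg Z^T=\deg Z$ by the projection formula.

For the first inclusion, note that $Z^T$ contains $Z\cap\{x_a\ge-R\}$. It also contains $T(\sigma)$ for every facet $\sigma$ with $e_a\notin V_\sigma$. Near a point where all facets are parallel to $e_a$, balancing makes $Z$ invariant under small translations along $e_a$. So from any $x\in Z$ with $x_a<-R$ we can move inside $Z$ in direction $e_a$ until we meet $\Sigma$ or a facet not parallel to $e_a$. This does not change $T(x)$. Hence $T(x)\in Z^T$, and (3) holds.

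Let $r$ retract a neighbourhood of $X$ onto $X$. By (3), for large $R$ this neighbourhood contains $X^T$ and all segments $[x,T(x)]$ with $x\in X$. So $r\circ T$ is homotopic to the identity of $X$, and $T:X\to X^T$ is injective on homology.

Perform this operation successively for all ordered pairs $(a,b)$. Every point has some finite coordinate, and finite coordinates stay finite. So the composite map sends $X$ into $\mathbb R^n$, and the final variety is the closure of a variety $X'\subset\mathbb R^n$. The composite is injective on homology and factors through $X'$. ∎

## 5. Upper bounds

Throughout this section, $X\subset\mathbb R^n$ has dimension $m$, codimension $k$ and degree $d$.

**Theorem 3.** The variety $X$ has a polyhedral structure, with no cell containing a line, which has at most $(m+2)^{2j}d(kd+1)^m$ bounded cells of dimension $j$ for every $j$.

Such a complex deformation retracts onto its bounded subcomplex: retract each unbounded cell onto its boundary, in order of decreasing dimension. So Theorem 3 and Lemma 2 give the upper bound in Theorem B.

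### The Chow complex

Following Fink [F], put
$$\operatorname{Ch}(X)=X\boxminus L_{k-1}.$$
This is an effective cycle of codimension one. Its support is the union of those polyhedra
$$\sigma+\operatorname{cone}(e_i:i\in I),\qquad \sigma\text{ a facet of }X,\quad I\subset E,\quad |I|=k-1,\tag{4}$$
that have dimension $n-1$.

The push-forward of $L_{k-1}\times L_1$ under addition is $kL_k$. Hence $\operatorname{Ch}(X)\boxminus L_1=k(X\boxminus L_k)$, and (F2) gives
$$\deg\operatorname{Ch}(X)=kd.\tag{5}$$

By (F3), $\operatorname{Ch}(X)+L_{n-1}$ is the corner locus of a tropical polynomial $F$ with Newton polytope in $(kd+1)\Delta$. Let $\Pi$ be the subdivision of $\mathbb R^n$ into the domains of linearity of $F$ and their faces. Call its $n$-cells *chambers* and its $(n-1)$-cells *walls*. Because of the summand $L_{n-1}$, no cell contains a line.

A linear form vanishing on the direction of a polyhedron (4) vanishes on $k-1$ of the $n+1$ vectors $e_i$. The facets of $L_{n-1}$ have equations $x_i=x_l$. This gives:

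> **Sparsity.** If a wall has direction $\ker\lambda$, then $\lambda(e_i)\ne0$ for at most $m+2$ indices $i\in E$.

Let $\sigma$ be a facet of $X$ in any polyhedral structure. Let $J\subset[n]$ be such that $(e_i)_{i\in J}$ is a basis of $\mathbb R^n/V_\sigma$. Every vector $u$ decomposes uniquely as
$$u=v(u)+\sum_{i\in J}t_i(u)e_i,\qquad v(u)\in V_\sigma.\tag{6}$$

**Lemma 4.** Let $p$ lie in the relative interior of $\sigma$.

(a) For each $i\in J$, some wall containing $p$ has direction $\ker t_i$.

(b) Some chamber containing $p$ lies in $\Omega=p+\{u:t_i(u)\ge0\text{ for all }i\in J\}$.

(c) $X$ is a union of $m$-cells of $\Pi$, and its weight is constant on each.

*Proof.* The polyhedron (4) with $I=J\setminus\{i\}$ contains $p$, has direction $\ker t_i$, and lies in $\operatorname{Ch}(X)$. Its generic points lie in walls of the same direction. Letting them tend to $p$ proves (a).

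These polyhedra cover $\partial\Omega$ inside a small ball $W$ about $p$. Shrink $W$ so that every chamber meeting it contains $p$. Choose a chamber $K$ whose interior meets $W\cap\operatorname{int}\Omega$. The convex set $W\cap\operatorname{int}K$ misses $\partial\Omega$, so it lies in $\Omega$. Since $K$ is convex and $\Omega$ is a cone with apex $p$, we get $K\subset\Omega$. This proves (b).

By (a), the smallest cell of $\Pi$ containing $p$ lies in $p+V_\sigma$. So $X$ lies in the $m$-skeleton of $\Pi$. Balancing then forces the weight of $X$ to be constant, possibly zero, on the relative interior of each $m$-cell. This proves (c). ∎

From now on $X$ carries the polyhedral structure induced by $\Pi$.

### Weights on all cells

For a $j$-cell $\tau$ of $X$, let $w(\tau)$ be its weight in $F^{m-j}\cdot X$. Write $\rho\succ\tau$ if $\rho$ is a cell of $X$ having $\tau$ as a facet.

Let $K\supset\tau$ be a chamber, and let $\ell_K$ be the affine function equal to $F$ on $K$. The function $F-\ell_K$ is nonnegative, has integer slopes, and vanishes exactly on $K$. So (F1) gives
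$$w(\tau)\ \ge\sum_{\rho\succ\tau,\ \rho\not\subset K}w(\rho).\tag{7}$$
Every cell is the intersection of the chambers containing it. Downward induction with (7) therefore shows that $w(\tau)\ge1$ for every cell of $X$. By (F5),
$$\sum_{\dim\tau=0}w(\tau)=\deg(F^m\cdot X)\le d(kd+1)^m.\tag{8}$$

### Descending pairs

Let $\operatorname{piv}(\tau)\subset[n]$ be the set of positions of first nonzero coordinates of nonzero vectors in $V_\tau$. This set has $\dim\tau$ elements, and a vector of $V_\tau$ that vanishes in these positions is zero. If $\tau\subset\rho$, then $\operatorname{piv}(\tau)\subset\operatorname{piv}(\rho)$. Put
$$A(\tau)=\operatorname{aff}(\tau)+\operatorname{cone}\bigl(e_i:i\in[n]\setminus\operatorname{piv}(\tau)\bigr).$$
Call a pair $\rho\succ\tau$ *descending* if $\rho\not\subset A(\tau)$.

**Lemma 5.** Every bounded cell $\rho$ of $X$ of positive dimension belongs to a descending pair $\rho\succ\tau$.

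*Proof.* Let $b=\max\operatorname{piv}(\rho)$. Choose $u\in V_\rho$ whose first nonzero coordinate is $u_b=1$. By maximality of $b$, this vector is unique.

Since $\rho$ is bounded, it has a facet $\tau$ with $u\notin V_\tau$ and $\rho\subset\operatorname{aff}(\tau)-\mathbb R_{\ge0}u$. By uniqueness of $u$, we have $b\notin\operatorname{piv}(\tau)$. So $u$ vanishes in all positions of $\operatorname{piv}(\tau)$.

Suppose $\rho\subset A(\tau)$. Then $-u=v+u'$, where $v\in V_\tau$ and $u'$ is nonnegative and vanishes on $\operatorname{piv}(\tau)$. So $v$ vanishes on $\operatorname{piv}(\tau)$, and hence $v=0$. Thus $-u$ is nonnegative, contradicting $u_b=1$. ∎

The next lemma is where sparsity is used. Its bound does not depend on $k$ or $d$.

**Lemma 6.** For every cell $\tau$ of $X$ with $\dim\tau<m$, there are at most $(m+2)^2$ chambers containing $\tau$ whose intersection lies in $A(\tau)$.

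*Proof.* Choose an $m$-cell $\sigma\supset\tau$ of $X$, and use (6) with $J=[n]\setminus\operatorname{piv}(\sigma)$. The space $V_\tau$ is the intersection of the directions of the walls containing $\tau$. So there are $r\le m$ such walls, with directions $\ker\lambda_1,\dots,\ker\lambda_r$, for which
$$V_\tau=V_\sigma\cap\ker\lambda_1\cap\dots\cap\ker\lambda_r.$$
Let $J_0=\{i\in J:\lambda_l(e_i)\neq0\text{ for some }l\}$. By sparsity, $|J_0|\le m(m+2)$. Take the following chambers:

- the chamber given by Lemma 4(b);
- for each $i\in J_0$, the chamber on the side $t_i\le0$ of the wall given by Lemma 4(a);
- both chambers adjacent to each of the $r$ chosen walls.

All of them contain $\tau$. Their number is at most $1+m(m+2)+2m<(m+2)^2$.

Let $q\in\tau$, and suppose that $q+u$ lies in all these chambers. Then
$$t_i(u)\ge0\ \ (i\in J),\qquad t_i(u)=0\ \ (i\in J_0),\qquad \lambda_l(u)=0\ \ (1\le l\le r).$$
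Applying $\lambda_l$ to (6) gives $\lambda_l(v(u))=0$ for every $l$. Hence $v(u)\in V_\tau$. Since $J$ is disjoint from $\operatorname{piv}(\tau)$, it follows that $q+u\in A(\tau)$. ∎

*Proof of Theorem 3.* If $\rho\succ\tau$ is descending, then one of the chambers of Lemma 6 does not contain $\rho$. Summing (7) over these chambers gives
$$\sum_{\rho\succ\tau\text{ descending}}w(\rho)\le(m+2)^2\,w(\tau).$$
Let $W_j$ be the sum of the weights of the bounded $j$-cells of $X$. Facets of bounded cells are bounded, so Lemma 5 gives $W_j\le(m+2)^2W_{j-1}$. Now use (8) and the fact that all weights are at least one. ∎

This completes the proof of Theorem B.

### The upper bound in Theorem A

**Lemma 7.** If $b_m(X)>0$, then $d\ge m+2$.

*Proof.* Let $\gamma\neq0$ be an $m$-cycle supported on bounded cells of $X$. Choose $J\subset[n]$, $|J|=k$, such that $\operatorname{span}(e_i:i\in J)$ is complementary to some $m$-cell in the support of $\gamma$. Take a generic translate of this subspace meeting that cell. It meets the support of $\gamma$ transversally in finitely many points. Let $q$ be minimal among them in the coordinatewise order.

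For small $\varepsilon>0$ put $p=q+\varepsilon\sum_{i\in J}e_i$. The cone $p+O_J$ meets the support of $\gamma$ exactly once, transversally and in its relative interior. This remains true after a small generic perturbation of $p$, which we now make.

For each of the $m+1$ indices $i\in E\setminus J$, the compact cycle $\gamma$ has topological intersection number zero with the boundary of $p+O_{J\cup\{i\}}$. So $\gamma$ meets another facet $p+O_{J_i}$ of this cone, where $J_i\setminus J=\{i\}$.

The $m+2$ sets $J$ and $J_i$ are distinct. Thus $X$ meets the generic translate $p+L_k$ in at least $m+2$ points. Each contributes at least one to $d$. ∎

If $d\le m+1$, Lemmas 2 and 7 give $B_m(m,k,d)=0$, as required. If $d\ge m+2$, then $(kd+1)^m\le3(kd)^m$ and
$$\binom{d-1}{m+1}=\prod_{i=1}^{m+1}\frac{d-i}{m+2-i}\ge\Bigl(\frac d{m+2}\Bigr)^{m+1}.$$
Theorem B now gives
$$B_m(m,k,d)\le3(m+2)^{3m+1}k^m\binom{d-1}{m+1}.$$
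Since $3\le m+2$, Theorem A follows. ∎

## 6. Curves

Let $m=1$, so that $k=n-1$. For a tropical curve $C\subset\mathbb R^n$ of degree $d$, put
$$Q(C)=\deg(\operatorname{Ch}(C)\cdot C).$$
By (5), (F3) and (F5), we have $Q(C)\le kd^2$. By (F4), $Q(C)$ depends only on the recession fan of $C$.

Suppose that at finitely many distinct points $v$ we are given effective fan curves $C_v$ such that the weights of $C$ dominate those of $v+C_v$ near $v$. By the description (4), $\operatorname{Ch}(C)$ then dominates $v+\operatorname{Ch}(C_v)$ near $v$. So (F2) gives
$$Q(C)\ge\sum_vQ(C_v).\tag{9}$$

For nonzero integer vectors $u_1,\dots,u_s$ with sum zero, let $\langle u_1,\dots,u_s\rangle$ be the fan curve with these weighted directions. Weights of coinciding rays are added.

**Lemma 8.** If $u_1,\dots,u_s$ do not lie on one line through the origin, then $Q\langle u_1,\dots,u_s\rangle\ge s-2$.

*Proof.* Necessarily $s\ge3$. Two independent $u_i$ extend to a basis of $\mathbb R^n$ by $k-1$ coordinate vectors. So for $C=\langle u_1,\dots,u_s\rangle$, the effective cycle $\operatorname{Ch}(C)\boxminus C$ is nonzero. By (F2), $Q(C)\ge1$. This settles the case $s=3$.

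Let $s\ge4$. Since the vectors sum to zero, every line through the origin misses at least two of them. Hence there are two disjoint independent pairs. Indeed, if two vectors are parallel, pair them with two vectors off their line, and otherwise any two disjoint pairs will do. Call the pairs $u_1,u_2$ and $u_3,u_4$.

Consider the curve with rays $u_3,\dots,u_s$ at the origin, rays $u_1,u_2$ at the point $u_1+u_2$, and an edge of weighted direction $u_1+u_2$ joining these two points. Its recession fan is $C$. By (9) and induction,
$$Q(C)\ge Q\langle u_1+u_2,u_3,\dots,u_s\rangle+Q\langle u_1,u_2,-u_1-u_2\rangle\ge(s-3)+1.\qquad∎$$

*Proof of Theorem C.* Let $v$ range over the vertices of $C$ of valence at least three, and let $s_v$ be the sum of the weights of the edges at $v$. Apply Lemma 8 to the primitive edge directions at $v$, each repeated according to its weight. With (9), this gives
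$$\sum_v(s_v-2)\le kd^2.\tag{10}$$
Each term is at least one, which proves the vertex bound.

For the genus bound, Lemma 2 lets us work in $\mathbb R^n$. We use Yu's saturation trick [Y]. Write the weighted direction of each end as $\sum_{i\in E}a_i(-e_i)$, with integers $a_i\ge0$ and $\min_i a_i=0$. Cut the end at an interior point, and replace its unbounded part by rays of direction $-e_i$ and weight $a_i$.

This preserves the degree, since $h(\sum_i a_i(-e_i))=a_0$. It does not decrease $b_1$, since the new graph contains every cycle of the old one. So we may assume that all ends have directions $-e_i$.

Suppose first that $C$ is connected. By balancing, its ends have total weight $d$ in each of the $k+2$ directions. If $N$ is the number of ends, then
$$\sum_v\bigl(s_v-\operatorname{val}(v)\bigr)\ge(k+2)d-N.$$
Euler's formula and (10) give
$$2b_1(C)-2=\sum_v(\operatorname{val}(v)-2)-N\ \le\ kd^2-(k+2)d.$$
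Thus $b_1(C)\le g(d)$, where
$$g(d)=\frac{(d-1)(kd-2)}2=k\binom{d-1}2+(k-1)(d-1).$$
Finally, $g(d_1+d_2)-g(d_1)-g(d_2)=kd_1d_2-1\ge0$, so the bound also holds for disconnected curves. ∎
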